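\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bpf}{\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{10pt}}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{defn}[tm]{Definition}
\newcommand{\proj}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{High genus Gromov--Witten invariants of general blow-ups: Counting
curves with arbitrarily many fixed multiple points}
\author{Claude}
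\date{Autonomous unpublished manuscript}
\begin{abstract}
We study curves of degree $d$ on a smooth projective surface that have
prescribed multiplicities, at most $M$, at any number of general points, and
whose geometric genus is lowered by a further $\de$. When $M^6(\de+M^2)$ is
at most a small constant times $d^2$, we prove that such curves exist exactly
when their expected dimension is non-negative, that every component of their
Severi variety has this dimension, and that its general member has ordinary
multiple points and $\de$ nodes. This is a non-linear form of the
Alexander--Hirschowitz vanishing theorem. For the plane, if also $\de\le d/2$,
we deduce that the Gromov--Witten invariants of the blow-up count these curves.
When $\de$ does not exceed any of the multiplicities, the count is given by
G\"ottsche's polynomial.
\end{abstract}
\maketitle
\pagestyle{plain}
\tableofcontents

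\section{Introduction}

This paper is about curves of given degree and geometric genus with assigned
multiplicities at a large number of general points. We allow as many points as
the parameter count permits. For bounded (or slowly growing) multiplicities,
and a number of extra nodes up to a constant times the square of the degree,
we show that the parameter count is correct on every surface (Theorem
\ref{main}). In a smaller range we show that the higher genus Gromov--Witten
invariants of the blown-up plane are the numbers of such curves (Theorem
\ref{gw}).

Vakil ([V1]) counted plane curves of every genus with up to five general fixed
multiple points, by extending the degenerations of Caporaso and Harris ([CH]),
and identified the answers with Gromov--Witten invariants. The remaining del
Pezzo surfaces were treated in [V2], [SS] and [B]. Parker ([P]) computed the
invariants of the plane blown up at any number of points, in every genus. What
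these count is a separate question. G\"ottsche and Pandharipande ([GP]) showed
that in genus $0$ they count irreducible curves, possibly with multiplicity.
In higher genus the standard tool is the deformation theory of Zariski and of
Arbarello and Cornalba ([Z], [AC]; see [DS]). It requires the canonical class
to be negative on every curve that can occur, and this fails badly once there
are many points.

Two kinds of result are known for many points. When there are no extra nodes
the problem is linear. Alexander and Hirschowitz ([AH]) proved that general
points of bounded multiplicity impose the expected number of conditions in
large degree, and Mignon ([M]) proved that in the plane the general curve then
has only the assigned singularities. With extra nodes, the closest work is
that of Greuel, Lossen and Shustin ([GLS]; see also [BC]). They give criteria
for families of nodal curves on the blown-up plane to be non-empty, smooth and
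irreducible. Their criteria allow more nodes than ours, but keep the multiple
points well below the critical number. Our concern is the critical case, where
the multiple points and the nodes together use up all the parameters. There the
linear system is far from $\de$-very ample, so the proofs of G\"ottsche's
conjecture ([G], [T], [KST]) do not apply either.

We use three familiar devices: differentiating a curve with respect to its
multiple points (Terracini; cf.\ [X]), degenerating a linear system to
monomials (cf.\ [D]), and colliding multiple points in fours (cf.\ [E1], [E2]).
The new ingredient is Proposition \ref{key}. It says that the conditions which
survive differentiation are already independent in a degree smaller by a fixed
proportion, for {\em every} curve in the system. The spare degree pays for the
nodes, wherever they are.

\subsection{Examples}
Let $N_\de$ be the number of irreducible plane curves of degree $d$ with
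multiplicities $m_1,\dots,m_r\ge2$ at general points and $\de$ other nodes,
through $d(d+3)/2-\sum\binom{m_i+1}2-\de$ more general points. Suppose this
last number is non-negative, and $d$ is at least an absolute constant times
$\max m_i^4$. Theorem \ref{gw} and the first two node polynomials (see [KP])
give
\begin{align*}
N_1&=3(d-1)^2-\sum(m_i-1)(3m_i+1),\\
2N_2&=N_1^2-(42d^2-117d+75)+\sum(42m_i^2-39m_i-1).
\end{align*}
Quintics with one fixed double point lie outside the proved range, but the
formulas give $41$ and $615$ for them, which are entries of [V1, Table 1].

\section{Statement of results}

We work over $\mathbb C$. Fix a smooth projective surface $S$ and a very ample
divisor $H$ on it. Let $d$, $M$ and $m_1,\dots,m_r\le M$ be positive integers,
with $r\ge0$ arbitrary. Let $X$ be the blow-up of $S$ at general points
$p_1,\dots,p_r$, with exceptional curves $E_i$, and put
$$
\be=dH-\sum m_iE_i .
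$$
The {\em cogenus} of an integral curve in $|\be|$ is its arithmetic genus minus
its geometric genus. For $\de\ge0$, the {\em Severi variety} $V^\de(\be)$ is
the locus of integral curves in $|\be|$ of cogenus $\de$. No assumption is made
on their singularities. Its expected dimension is
$$
\Up=\chi(\oh_S(dH))-1-\sum\binom{m_i+1}2-\de .
$$
A set of negative dimension is understood to be empty.

\begin{tm}\label{main}
There is a constant $\ep>0$, depending only on $(S,H)$, such that the following
hold whenever
\begin{equation}\label{range}
M^6(\de+M^2)\le\ep d^2 .
\end{equation}
\begin{enumerate}
\item[(a)] $V^\de(\be)$ is non-empty if and only if $\Up\ge0$. In that case it
has pure dimension $\Up$.
\item[(b)] The general member of each component meets the $E_i$ transversally,
and its singular locus $\Delta$ consists of $\de$ nodes. Moreover
$H^1(X,\cI_\Delta(\be))=0$, so the scheme of $\de$-nodal curves is smooth there.
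\item[(c)] The integral curves in $|\be|$ of cogenus greater than $\de$ form a
set of dimension less than $\Up$.
\end{enumerate}
\end{tm}

In (c) the cogenus is not bounded above. Hence if (\ref{range}) holds for
$\de=\chi(\oh_X(\be))-1\ge0$, the theorem describes the Severi varieties of
$\be$ in every genus.

\subsection{Relationship to Gromov--Witten invariants}

Take $S=\proj^2$ and $H$ a line. Put $g=p_a(\be)-\de$, so that
$\Up=-K_X\cdot\be+g-1$. If $\Up\ge0$, let $GW_{g,\be}$ be the genus $g$
Gromov--Witten invariant of $X$ in class $\be$ with $\Up$ point insertions.
Let $T_\de$ be G\"ottsche's universal polynomial ([G], [T]).

\begin{tm}\label{gw}
Suppose that (\ref{range}) holds, that $\de\le d/2$, and that $\Up\ge0$. Fix
$\Up$ general points of $X$.
\begin{enumerate}
\item[(a)] Every genus $g$ stable map of class $\be$ through these points is the
normalization of an integral nodal curve, and counts once. Thus $GW_{g,\be}$ is
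the number of integral plane curves of degree $d$ and geometric genus $g$ that
have multiplicity $m_i$ at $p_i$ and pass through the $\Up$ points. This number
is positive.
\item[(b)] If $m_i\ge\de$ for all $i$, then
$GW_{g,\be}=T_\de(\be^2,\,K_X\cdot\be,\,9-r,\,3+r)$.
\end{enumerate}
\end{tm}

So the recursion of [P] counts actual curves in this range. To see how far this
is from the del Pezzo case, take all $m_i=M$ and $\Up=0$. Then $K_X\cdot\be$ is
about $d^2/(M+1)$.

\subsection{The strategy}

A failure of Theorem \ref{main}(b) or (c) produces a linear relation among the
conditions imposed by the assigned points and by the other singularities of a
curve $f=0$. Since the assigned points can be moved, the relation kills the
partial derivatives of $f$ at most of them. We multiply it by a section of low
degree vanishing on the other singularities. The product is a relation at the
assigned points alone, and it is zero by Proposition \ref{key}. So the original
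relation is supported on a curve of low degree, and an intersection number rules
this out.

For existence, we make $\de$ pairs of points infinitely near. Each pair gives a
$(-2)$-curve, which we attach to a smooth curve at one of two intersection
points. The other point becomes a node. These are the configurations in the
formula conjectured in [V1] and proved in [V2].

\section{Proof of results}

Constants implied by $O(\cdot)$ depend only on $(S,H)$. We choose $\eta>0$
small in terms of $(S,H)$, and then $\ep$ small in terms of $(S,H)$ and $\eta$.
We assume (\ref{range}) throughout, so $d$ is large. Put
$$
N(e)=h^0(S,eH),\qquad a=\lfloor\eta d/M^2\rfloor .
$$
We have $N(e)\ge e^2/2$ for $e\ge0$, and $eH$ has no higher cohomology for
$e\ge d/3$. By (\ref{range}),
\begin{equation}\label{small}
M^2d\le\sqrt\ep\,d^2/M^2,\qquad M^2(\de+M^2)\le4\ep\eta^{-2}a^2 .
\end{equation}
In particular, a scheme of length $O(M^2(\de+M^2))$ lies on a curve in $|bH|$
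for every $b\ge a/2$.

Write $|Y|$ for the length of a finite scheme $Y\subset S$. The {\em $m$-fold
point} at $x$ is the scheme with ideal $\fm_x^m$. Let $Z$ be the union of the
$m_i$-fold points at the $p_i$. A {\em relation of degree $e$ on $Y$} is a
linear form $\ph$ on $H^0(Y,\oh_Y(eH))$ that vanishes on the image of
$H^0(S,eH)$. So $Y$ imposes independent conditions on $|eH|$ exactly when every
such relation is zero. If $h\in H^0(S,bH)$, then $h\ph=\ph(h\,\cdot)$ is a
relation of degree $e-b$.

Choose a finite map $S\to\proj^2$ given by a net in $|H|$. The images of the
$p_i$ are general. Hence
\begin{equation}\label{few}
\text{a curve $D$ with $D\cdot H=n$ contains at most $n(n+3)/2$ of the $p_i$.}
\end{equation}

\subsection{Interpolation with a small error}

\begin{lm}\label{jets}
Let $L$ be a line bundle with $L\cdot H\le B$, where $B$ is a positive integer.
Let $U\subset H^0(L)$ be a subspace, and $x$ a general point. The map
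$U\to L/\fm_x^\mu L$ has rank at least $\min(\mu,\dim U)$. It is onto if
$\dim U>\mu(B+1)$.
\end{lm}

\bpf
Take coordinates $u,v$ at some point, and trivialize $L$ there. Order monomials
by degree, and then by the exponent of $v$. Choose a basis of $U$ with distinct
lowest terms $u^iv^j$, and let $\Gamma$ be the set of their exponents. A curve in
$|L|$ has multiplicity at most $B$, so $\Gamma\subset\{0,\dots,B\}^2$.

Substitute $(t^{B+1}u,t^{B+2}v)$ for $(u,v)$ and rescale each basis element. As
$t\to0$ the basis tends to the monomials $u^iv^j$, $(i,j)\in\Gamma$. So the rank
at a general point is at least the rank of the jets of order less than $\mu$ of
these monomials at $(1,1)$. Compute these jets with $u\partial_u$ and
$v\partial_v$. Their rank is then the dimension of the space of functions on
$\Gamma$ given by polynomials of degree less than $\mu$. Such polynomials
separate any $\mu$ points, and a non-zero one has at most $(\mu-1)(B+1)$ zeros in
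$\{0,\dots,B\}^2$.
\epf

For $1\le m\le M$ and $j\in\{-1,0,1\}$, let $G(m,j)$ be the scheme defined in
local coordinates by
$$
v^{m+j}\fm^{m-j}+\fm^{2m+1}.
$$
Its length is $4\binom{m+1}2+j$. Call a scheme a {\em piece} if it is some
$G(m,j)$, or a $\mu$-fold point with $\mu\le2M+1$. A union of pieces is {\em
general} if the support of each is general with respect to the preceding pieces.

\begin{co}\label{approx}
There is $R=O(M^2d)$ with the following property. Let $L\cdot H\le2dH^2$, and
let $Y$ be a general union of pieces.
\begin{enumerate}
\item[(i)] If $|Y|\le h^0(L)-R$, then $Y$ imposes independent conditions on $|L|$.
\item[(ii)] If $H^0(\cI_Y\otimes L)\ne0$, then $|Y|\le h^0(L)+R$.
\end{enumerate}
\end{co}

\bpf
Impose the pieces in turn, and apply Lemma \ref{jets} with $B=2dH^2$. While the
space of sections has dimension more than $(2M+1)(B+1)$, each piece lowers the
dimension by its length. This proves (i). A piece of length $l$ contains a
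$\mu$-fold point with $\mu\ge l/(M+2)$. So each later piece lowers the dimension
by at least $l/(M+2)$, unless it makes the space zero. This proves (ii).
\epf

\subsection{Collisions and partial derivatives}

\begin{lm}\label{collide}
The scheme $G(m,0)$ is a limit of unions of four distinct $m$-fold points.
\end{lm}

\bpf
Take the four points $uv=v^2+\lambda u^2-t^2=0$, with $\lambda t\ne0$. As $t\to0$,
the limit of the ideal of the $m$-fold points contains $J^m$, where
$J=(uv,v^2+\lambda u^2)$. Since $J\fm=\fm^3$, the ideal $J^m$ is spanned by
$\fm^{2m+1}$ and $m+1$ independent forms of degree $2m$. Its colength is
$4\binom{m+1}2$, so it is the limit. Now let $\lambda\to0$.
\epf

For $f\in H^0(\cI_Z(dH))$, let $Z_f\subset Z$ be the subscheme cut out by the
first partial derivatives of $f$.

\begin{pr}\label{key}
Let $Z$ be a union of any number of general multiple points of multiplicity at
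most $M$. For every non-zero $f\in H^0(\cI_Z(dH))$, the scheme $Z_f$ imposes
independent conditions on $|(d-a)H|$.
\end{pr}

\bpf
By (\ref{small}),
\begin{equation}\label{gap}
N(d)-N(d-a)+2R=O(\eta+\sqrt\ep)\,d^2/M^2\le d^2/(20M^2).
\end{equation}
If $|Z|\le N(d)/2$, Corollary \ref{approx}(i) applies to $Z$ itself. Otherwise
$r\ge d^2/(4M^2)$. We can then form $k\ge(r-3M)/4\ge d^2/(20M^2)$ disjoint
quadruples of points, with equal multiplicities within each quadruple.

The configurations of distinct points for which the proposition fails form a
closed set. Suppose that it is everything. Let $Z_0$ be a general union of
pieces, with one $G(m,0)$ for each quadruple, together with the remaining
multiple points. We may assume that Corollary \ref{approx} applies to all the
schemes obtained from $Z_0$ by changing some pieces $G(m,0)$ to $G(m,\pm1)$.

By Lemma \ref{collide} there is a sequence of schemes $Z_n$, of the same kind as
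$Z$, tending to $Z_0$. Each comes with a section $f_n\ne0$ vanishing on it, and a
relation $\ph_n\ne0$ of degree $d-a$ that kills the ideal of partial derivatives
of $f_n$. Rescale and pass to a subsequence. In the limit we get
$0\ne f_0\in H^0(\cI_{Z_0}(dH))$, and a relation $\ph_0\ne0$ on $Z_0$ that kills
the ideal of partial derivatives of $f_0$.

At a piece $G(m,0)$, let $c$ be the coefficient of $u^mv^m$ in $f_0$. If $c=0$,
then $f_0$ vanishes on $G(m,1)$. Suppose this happens at $b$ pieces. Corollary
\ref{approx}(ii) gives $|Z|+b\le N(d)+R$. At the other $k-b$ pieces,
$$
u\,\partial f_0/\partial v\equiv mc\,u^{m+1}v^{m-1}
\pmod{v^m\fm^m+\fm^{2m+1}},
$$
so there $\ph_0$ factors through $G(m,-1)$. Thus $\ph_0$ is a non-zero relation
on a general union of pieces whose length, by (\ref{gap}), is
$$
|Z|-(k-b)\le N(d)+R-k\le N(d-a)-R .
$$
This contradicts Corollary \ref{approx}(i).
\epf

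\begin{co}\label{kill}
Let $f$ be as above. Let $\ph$ be a relation of degree at least $d-3$ on a
disjoint union $T\sqcup Z'$, where $Z'\subset Z_f$ and $T$ is any finite scheme.
Then $h\ph=0$ for all $h\in H^0(\cI_T(bH))$ with $b\le a-3$.
\end{co}

\bpf
The product $h\ph$ is a relation on $Z_f$ of degree at least $d-a$.
\epf

\subsection{Moving the assigned points}

By a {\em family} we mean an irreducible locally closed set $W$ of pairs $(p,f)$,
where $p=(p_1,\dots,p_r)$ and $0\ne f\in H^0(\cI_Z(dH))$, which is stable under
scaling $f$ and dominates $S^r$. We always work at a general point $(p,f)$ of
$W$. There $W$ is smooth and $W\to S^r$ is a submersion. An {\em arc} is a
holomorphic arc in $W$ through this point, and a dot denotes the derivative along
it. Let $w$ be the dimension of the fiber of $W$ over $p$, modulo scalars.

\begin{defn}
A finite scheme $T\subset S$ is {\em persistent} if $\dot f$ vanishes on $T$ for
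every arc that fixes those $p_i$ which lie in the support of $T$. We write $Y(T)$
for the union of $T$ and the components of $Z$ disjoint from $T$.
\end{defn}

\begin{lm}\label{move}
Let $T$ be persistent.
\begin{enumerate}
\item[(i)] Away from $T$, every relation of degree $d$ on $Y(T)$ factors through
$Z_f$. So Corollary \ref{kill} applies to it.
\item[(ii)] If every such relation is zero, then $0\le w\le N(d)-1-|Y(T)|$.
\end{enumerate}
\end{lm}

\bpf
Take $p_i$ outside $T$, and an arc that moves only $p_i$, with any velocity
$\xi$. Regard $\xi$ as a constant vector field in local coordinates. Then
$\dot f\equiv-\xi(f)$ modulo $\fm_{p_i}^{m_i}$, and $\dot f$ vanishes on the rest
of $Y(T)$. A relation kills $\dot f$, so its component at $p_i$ kills $\xi(f)$.
The elements $\xi(f)$ span the ideal of $Z_f$ in $\oh/\fm_{p_i}^{m_i}$. This
proves (i). For (ii), the tangent space to the fiber of $W$ lies in
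$H^0(\cI_{Y(T)}(dH))$.
\epf

We now recall the classical source of persistent schemes. Suppose that the curve
$C=\{f=0\}$ is reduced. For a function $h$ near a point $q$ of $C$, let
$\rho(h)=h\,du/f_v$, a form on the normalization $\tilde C$. The {\em adjoint
ideal} $\cA$ consists of those $h$ for which $\rho(h)$ is holomorphic. It
contains $f$, it has colength $\de_q(C)$ at $q$, and it lies in $\fm_q^{\mu-1}$
if $C$ has multiplicity $\mu$ at $q$. The map $\rho$ identifies $\cA/(f)$ with
the holomorphic forms on $\tilde C$. So it identifies $(\fm_q\cA+(f))/(f)$ with
the forms that vanish on each branch to order at least the multiplicity of that
branch.

Near its general point the family $W$ is equisingular. So along an arc, a
singular or assigned point $q$ moves holomorphically. Each branch at $q$ has a
parametrization $(u(\tau,t),v(\tau,t))$ with $\tau=0$ mapping to $q(t)$, and the
multiplicities and tangencies of the branches are constant. Differentiating
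$f(u,v)=0$ in $t$ and in $\tau$ gives
\begin{equation}\label{normal}
\rho(\dot f)=(v'\dot u-u'\dot v)\,d\tau .
\end{equation}
Hence $\dot f\in\cA$. If $q$ is fixed, then on a branch of multiplicity $\mu$ the
form (\ref{normal}) vanishes to order at least $2\mu-1\ge\mu$. Therefore
\begin{equation}\label{tangent}
\dot f\in\cA,\quad\text{and}\quad\dot f\in\fm_q\cA+(f)\ \text{ at every fixed
point $q$.}
\end{equation}

\begin{lm}\label{extra}
Let $q$ be a singular point of $C$. If $q$ is unassigned and is not a node, then
$\dot f$ lies in an ideal of colength one in $\cA_q$. If $q$ is some $p_i$ and is
not an ordinary multiple point, then for arcs fixing $q$, $\dot f$ lies in an
ideal of colength one in $\fm_q\cA_q+(f)$. These ideals contain $f$ and do not
depend on the arc.
\end{lm}

\bpf
It is enough to find one non-trivial linear condition on the lowest permitted
coefficients of (\ref{normal}) on the branches, since such a condition defines an
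ideal.

Suppose $q$ is unassigned. The constant term of (\ref{normal}) is the determinant
of $\dot q$ and the vector $(u'(0),v'(0))$. As $q$ is not a node, these vectors,
one for each branch, are linearly dependent. This gives the condition.

Suppose $q$ is fixed. On a branch of multiplicity $\mu\ge2$ the coefficient of
$\tau^\mu$ vanishes, since $2\mu-1>\mu$. If all branches are smooth, two of them
are tangent. Both can be written $u=\tau$, $v=c(t)\tau+\cdots$ with the same
$c(t)$. The coefficient of $\tau$ in (\ref{normal}) is $-\dot c$ on both.
\epf

\subsection{Dimension counts}

\begin{pr}\label{dim}
Let $W$ be a family whose general curve $C$ is integral, with multiplicity
exactly $m_i$ at $p_i$. Suppose its strict transform on $X$ has cogenus at least
$\de$. Then $w\le\Up$. If equality holds, the cogenus is $\de$, the $p_i$ are
ordinary multiple points of $C$, its other singularities are nodes, and $Z$
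together with these nodes imposes independent conditions on $|dH|$.
\end{pr}

\bpf
{\em Step 1: bounding the multiplicities.} Put $\mu_0=M+\lceil\sqrt{2\de+2}\rceil$,
which is at most $a-3$. Suppose $C$ has multiplicity more than $\mu_0$ at a point
$q$. The $\mu_0$-fold point $T$ at $q$ is persistent by (\ref{tangent}). Let $\ph$
be a relation of degree $d$ on $Y(T)$. Choose $h\in H^0(H)$ vanishing at $q$ and
at no other $p_i$. Then $h^{\mu_0}\ph=0$ by Lemma \ref{move}(i). So $\ph$ is
supported on $T$, and it is zero because $\mu_0\le d$. Since
$|Y(T)|\ge|Z|+\de+1$, Lemma \ref{move}(ii) gives $w<\Up$. From now on we assume
that all multiplicities of $C$ are at most $\mu_0$.

{\em Step 2: choosing a persistent scheme.} Starting from $X$, blow up singular
points of the strict transform of $C$ one at a time. A point of multiplicity
$\mu$ lowers the arithmetic genus by $\binom\mu2$. Stop when the curve is smooth,
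or when the total drop $e$ first exceeds $\de$. Then $\de\le e=O(\de+M^2)$, and
$e=\de$ only if the cogenus is $\de$.

Let $\pi:S'\to S$ be the composite, and $\La$ the set of all points blown up,
including the $p_i$. For $q\in\La$, let $E_q$ be the total transform of the
exceptional curve, and $\mu_q$ the multiplicity of the curve at $q$. The strict
transform is $C'=\pi^*C-\sum\mu_qE_q$, and
\begin{equation}\label{squares}
\sum_{q\in\La\setminus\{p_1,\dots,p_r\}}\mu_q^2\le4e .
\end{equation}
Let $\nu:C'\to C$ be the induced map, and
$\cA'=\pi_*\oh_{S'}(-\sum(\mu_q-1)E_q)$. Pushing forward the adjunction sequence
of $C'$ and using $R^1\pi_*\omega_{S'}=0$, we find that $\cA'$ contains $f$ and
that $\cA'\omega_C=\nu_*\omega_{C'}$. So $\cA'$ contains $\cA$ and has colength
$\sum_\La\binom{\mu_q}2$. Put
$$
\cJ=\fm_{p_1}\cdots\fm_{p_r}\cA'+(f).
$$
Then $\cJ\omega_C=\nu_*\omega_{C'}(-\sum E_{p_i})$. Hence $\cJ$ has colength
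$\sum_\La\binom{\mu_q}2+\sum m_i=|Z|+e$. Also $\cJ\subset\cI_Z$.

If $e=\de$ and $C$ has a point $q_0$ as in Lemma \ref{extra}, then $\cA'=\cA$ and
$q_0\in\La$. In this case let $Y$ be defined by $\cJ$ away from $q_0$, and by the
ideal of that lemma at $q_0$, and put $F=E_{q_0}+\sum E_{p_i}$. In all other
cases let $Y$ be defined by $\cJ$, and put $F=\sum E_{p_i}$. Either way
$Z\subset Y\subset C$, and
\begin{equation}\label{poles}
\cI_Y\,\omega_C\supset\nu_*\omega_{C'}(-F).
\end{equation}

Let $T$ be the union of the components of $Y$ that are not components of $Z$.
There are at most $e+1$ of them, so $|T|=O(M^2(\de+M^2))$. By (\ref{tangent}) and
Lemma \ref{extra}, $T$ is persistent, and $Y=Y(T)$. We have $|Y|\ge|Z|+\de$, with
equality only if $C$ has the singularities listed in the proposition. In that
case $Y$ is the union of $Z$ and the nodes. By Lemma \ref{move}(ii), it remains
to show that every relation of degree $d$ on $Y$ is zero.

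{\em Step 3: a relation gives a rational section of low degree.} Let $\ph\ne0$ be
such a relation. Put $b=a-3$ and choose $0\ne h\in H^0(\cI_T(bH))$. Then
$h\ph=0$. Multiply $\ph$ by a section of $H$ that vanishes nowhere on $Y$. We get
a relation $\psi\ne0$ of degree $d-1$ with $h\psi=0$. As $H^1(S,-H)=0$, the form
$\psi$ kills all of $H^0(C,(d-1)H)$.

Put $\cM=\omega_C(-(d-1)H)=\oh_C(K_S+H)$, and consider the exact sequence
$$
0\to H^0(\cM)\to\Hom_C(\cI_{Y/C},\cM)\to\Ext^1_C(\oh_Y,\cM)\to H^1(\cM).
$$
The last map is Serre dual to the restriction
$H^0(C,(d-1)H)\to H^0(Y,(d-1)H)$. So $\psi$ is the principal part of a rational
section $s$ of $\cM$. This section is not regular, but $\cI_Ys$ and $hs$ are
regular.

The group $H^1(S,K_S+(b+1-d)H)$ is dual to $H^1(S,(d-b-1)H)=0$. So $hs$ is the
restriction of a section $A$ of $K_S+(b+1)H$. Since $C$ is integral and $b<d$,
$h$ does not vanish on $C$. Thus $s$ is the restriction of the rational section
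$\sigma=A/h$ of $K_S+H$. Let $D$ be the polar divisor of $\sigma$ and
$n=D\cdot H$. As $s$ is not regular, $D\ne0$, and
$$
1\le n\le bH^2=O(\eta d/M^2).
$$

{\em Step 4: an intersection number.} Regard $\sigma$ as a rational section of
$P=\pi^*(K_S+H)+F$ on $S'$. By (\ref{poles}) and duality for the finite map
$\nu$, its restriction to $C'$ is regular. Write its divisor as $Q_0-Q$, where
$Q_0$ and $Q$ are effective with no common component. Neither contains $C'$.
Regularity on $C'$ means that a local equation of $Q_0$ lies in the ideal
generated by local equations of $Q$ and $C'$. Hence
\begin{equation}\label{bezout}
0\le Q\cdot C'\le Q\cdot Q_0=Q\cdot(Q+P).
\end{equation}

Write $Q=\pi^*D-\sum n_qE_q$ and $F=\sum c_qE_q$. The divisor $Q$ is supported
over $D$, so $n_q=0$ unless $q$ lies over $D$. In the sums below, $q$ runs over
the points of $\La$ that lie over $D$. By (\ref{few}) and (\ref{squares}),
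$$
\sum c_q^2=O(n^2),\qquad\sum\mu_q^2=O(M^2n^2+\de+M^2).
$$
We have $D^2\le n^2$ by the Hodge index theorem, and $K_S\cdot D=O(n)$. So
$$
0\le Q\cdot(Q+P)\le O(n^2)-\sum n_q^2+\sum c_qn_q .
$$
By Cauchy--Schwarz, both $\sum n_q^2$ and $Q\cdot(Q+P)$ are $O(n^2)$. Since
$Q\cdot C'=dn-\sum n_q\mu_q$, inequality (\ref{bezout}) gives
$$
dn\le O(n^2)+O\bigl(n\sqrt{M^2n^2+\de+M^2}\bigr)=O(\eta+\sqrt\ep)\,dn .
$$
This is impossible for small $\eta$ and $\ep$.
\epf

The pairs $(p,f)$ giving integral curves in $|\be|$ of a given cogenus form a
constructible set. For general $p$, the general point of each component of its
fiber is the general point of a family. So Proposition \ref{dim} proves Theorem
\ref{main}(c), and shows that $\dim V^\de(\be)\le\Up$.

The $\de$-constant stratum in the semiuniversal deformation of a plane curve
singularity has codimension equal to its $\de$-invariant ([DH]). So every
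component of $V^\de(\be)$ has dimension at least $\dim|\be|-\de\ge\Up$. The
equality case of Proposition \ref{dim} therefore applies to every component. It
gives (b), because $H^1(X,\cI_\Delta(\be))=H^1(S,\cI_{Z\cup\Delta}(dH))$. Only
the existence statement in (a) is left.

\subsection{Existence}

Suppose $\Up\ge0$. By adding $\Up$ general points of multiplicity one, we may
assume $\Up=0$. Then $|Z|=N(d)-1-\de$ and $r\ge d^2/(4M^2)$. So we can choose
$\de$ disjoint pairs of indices, with equal multiplicities within each pair.

Let $\pi:X_0\to S$ be the blow-up in which the second point of each pair is
infinitely near to the first, all other choices being general. Call the $\de$
first points the {\em centers}. Over the $j$th center lies a $(-2)$-curve $\ka_j$,
with $\be\cdot\ka_j=0$. Put
$$
\be_0=\be-\sum\ka_j .
$$
This replaces the multiplicities $(m,m)$ of a pair by $(m+1,m-1)$. We have
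$\be_0\cdot\ka_j=2$ and $\chi(\be_0)=\chi(\be)-\de=1$.

The class $\be_0$ is non-negative on every curve contracted by $\pi$. So it is
generated by its sections relative to $S$, and $R^1\pi_*\oh(\be_0)=0$ ([L,
Theorem 12.1]). Write $\pi_*\oh(\be_0)=\cI_{T_0\cup Z'}(dH)$, where $Z'$ is the
union of the unpaired multiple points and $T_0$ is supported at the centers. Then
$|T_0\cup Z'|=N(d)-1$, and $T_0$ is contained in the $2M$-fold points at the
centers.

\begin{lm}\label{smooth}
We have $H^1(X_0,\be_0)=0$. The unique curve $C_0\in|\be_0|$ is smooth and
connected, and it meets each $\ka_j$ transversally.
\end{lm}

\bpf
Fix $T_0$ and let the points of $Z'$ vary. The non-zero sections vanishing on
$T_0\cup Z'$, for general $Z'$, form a family with $Z'$ in place of $Z$. The
scheme $T_0$ is persistent.

Suppose that the general curve on $X_0$ is singular at a point $x$, or is not
transverse to some $\ka_j$ at $x$. We may choose $x$ so that it moves with the
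family. Differentiating, we see that $\dot f$ vanishes at $x$ as a section of
$\be_0$. (If $x$ lies over a point of $Z'$, we use arcs that fix this point.) We
obtain a persistent $T$ such that $Y(T)$ is $T_0\cup Z'$ enlarged by length one
at $q=\pi(x)$. Then $|Y(T)|=N(d)$.

We claim that every relation $\ph$ of degree $d$ on $Y(T)$ is zero. Before
choosing $Z'$, choose a non-zero section $h_0$ of $(a-M-4)H$ vanishing to order
$2M+1$ at the centers. It vanishes at no point of $Z'$. Let $h\in H^0(H)$ vanish
at $q$ and at no other point of $Y(T)$. Lemma \ref{move}(i) gives
$h_0h^{M+1}\ph=0$, so $\ph$ is supported on $T$. By Corollary \ref{approx}(i), the
$(2M+1)$-fold points at the centers impose independent conditions on
$|(d-M-1)H|$. If $q$ is a center, these points contain $T$, so $\ph=0$. If not,
they contain $T_0$, so $h^{M+1}\ph=0$. Then $\ph$ is a relation on the
$(M+1)$-fold point at $q$, and again $\ph=0$.

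The claim contradicts Lemma \ref{move}(ii), so there is no such $x$. The same
argument for $T=T_0$, without $h$, shows that $H^1(X_0,\be_0)=0$.

For connectedness, it is enough by duality to show that
$H^1(X_0,K_{X_0}+\be_0)=0$. By relative Kawamata--Viehweg vanishing this group is
$H^1(S,\cI_Y(K_S+dH))$, where $Y$ is contained in the union of the
$(m_i-1)$-fold points at the unpaired $p_i$ and the $2M$-fold points at the
centers. That union is general, and its length is at most
$$
|Z|-(r-2\de)+\de\binom{2M+1}2\le N(d)-\frac{d^2}{5M^2}\le h^0(K_S+dH)-R .
$$
Now apply Corollary \ref{approx}(i) and $H^1(S,K_S+dH)=0$.
\epf

The curve $C_0+\sum\ka_j$ lies in $|\be|$ and has $2\de$ nodes. Mark one node on
each $\ka_j$, and call the marked set $\Delta$. The sequence
$$
0\to\oh_{X_0}(\be_0)\to\cI_\Delta(\be)\to\bigoplus\oh_{\ka_j}(-1)\to0
$$
gives $H^1(\cI_\Delta(\be))=0$, and hence $H^1(\oh_{X_0}(\be))=0$.

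Deform $X_0$ in the family of all $r$-fold iterated blow-ups of $S$. The sections
of $\be$ form a vector bundle over a neighborhood in the base. Preserving a marked
node is one holomorphic equation, the vanishing of a critical value. These $\de$
equations have independent differentials along the fiber of the bundle, because
$H^1(\cI_\Delta(\be))=0$. By the implicit function theorem, the curve deforms to
every nearby surface with its marked nodes preserved.

Normalize along the marked nodes. We get a deformation of the connected curve
formed by attaching each $\ka_j$ to $C_0$ at one point. If one of these points
remained a node, it would cut off a subcurve of class $\ka_j$. This class is not
effective when the $p_i$ are distinct. So for distinct $p_i$ the deformed curve is
integral with exactly $\de$ nodes. The set of $p$ with $V^\de(\be)\ne\emptyset$ is
constructible and contains a non-empty analytic open set, so it contains the
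general $p$. This completes the proof of Theorem \ref{main}. \qed

\subsection{The Gromov--Witten invariants are enumerative}

Let $S=\proj^2$, $\de\le d/2$ and $\Up\ge0$. In this subsection we include the
$\Up$ general points in $Z$, with multiplicity one. So $|Z|=N(d)-1-\de$. Put
$U=H^0(\cI_Z(d))$. Lemma \ref{move}(i) with $T$ empty shows that $\dim U=\de+1$.
We must now control every curve in $\proj U$, whether integral or not.

\begin{lm}\label{short}
Let $0\ne f\in U$. Let $Z^\flat$ be either $Z$ or the union of the $(m_i-1)$-fold
points at the $p_i$. Let $Y\supset Z^\flat$ satisfy $|Y|\le|Z^\flat|+\de+1$, and
let $T$ be the union of the components of $Y$ that are not components of
$Z^\flat$. If a relation $\ph$ on $Y$ has degree $e\ge d-3$, and factors through
$Z_f$ away from $T$, then $\ph=0$.
\end{lm}

\bpf
There is a curve of degree $a-3$ containing $T$. By Corollary \ref{kill}, $\ph$ is
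a relation on the union $Y'$ of the components of $Y$ that meet this curve. By
(\ref{few}), $Y'\cap Z^\flat$ is a union of general multiple points of total length
at most $a^2M^2\le\eta^2d^2$. By Corollary \ref{approx}(i) it imposes independent
conditions in degree $e-\de-1\ge d/2-4$. So in this degree the Hilbert function of
$Y'$ is at least $|Y'|-\de-1$. A Hilbert function increases strictly until it
reaches the length. Hence it equals $|Y'|$ in degree $e$.
\epf

For a reduced curve $C\in\proj U$, let $\mu_i\ge m_i$ be its multiplicity at $p_i$,
and put
$$
\de(C)=\sum_q\de_q(C)-\sum_i\binom{m_i}2 .
$$

\begin{lm}\label{members}
Every curve $C\in\proj U$ is integral, and satisfies
$$
\de(C)+\sum(\mu_i-m_i)\le\de .
$$
\end{lm}

\bpf
Suppose that the general curve of some family is non-reduced, or is reduced and
violates the inequality. We find a persistent $T$ with $Y(T)\supset Z$ and
$|Y(T)|=|Z|+\de+1=N(d)$.

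If $C$ has a multiple component, then $\dot f$ vanishes on it, and we take for $T$
any $\de+1$ of its points other than the $p_i$. If $C$ is reduced, the ideal
$\fm_{p_1}\cdots\fm_{p_r}\cA+(f)$ lies in $\cI_Z$ and has colength
$$
\sum\de_q(C)+\sum\mu_i=|Z|+\de(C)+\sum(\mu_i-m_i).
$$
Choose an intermediate ideal of colength $|Z|+\de+1$, and let $T$ be the part of
its scheme that differs from $Z$. It is persistent by (\ref{tangent}).

In both cases Lemmas \ref{move}(i) and \ref{short} show that every relation of
degree $d$ on $Y(T)$ is zero. This contradicts Lemma \ref{move}(ii). So every $C$
is reduced and satisfies the inequality.

The scheme defined by $\cA$ contains the $(m_i-1)$-fold points, and exceeds them
in length by $\de(C)\le\de$. These points lie in $Z_f$. So Lemma \ref{short} gives
$H^1(\cA(d-3))=0$. By the adjunction sequence, $h^1(\cA(d-3))$ is one less than
the number of components of $C$.
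\epf

\noindent{\em Proof of Theorem \ref{gw}(a).}
Take a genus $g$ stable map of class $\be$ that sends its markings $z_j$ to the
$\Up$ general points. Its image cycle in the plane is a curve $C\in\proj U$. By
Lemma \ref{members}, $C$ is integral, so exactly one component of the source maps
onto it, and does so birationally. The geometric genus $p_a(\be)-\de(C)$ of $C$ is
at most $g$. So $\de(C)\ge\de$, and Lemma \ref{members} forces $\de(C)=\de$ and
$\mu_i=m_i$ for all $i$.

This component therefore accounts for the whole class and the whole genus. Any
other components form contracted rational trees, each attached at one point and
carrying at most one marking. Stability excludes them. So the map is the
normalization of $C$. Conversely, each curve in the statement gives such a map.

Let $\hat X$ be the blow-up of $X$ at the $\Up$ points, and $\hat\be$ the class of
the strict transform of $C$. Apply Theorem \ref{main} to $\hat\be$. There are
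finitely many curves $C$, and at least one. Each strict transform is nodal, with
$h^0(\cI_\Delta(\hat\be))=1$. Let $\mathcal N$ be the normal bundle of the map to
$X$, and $\nu$ the lift of the map to $\hat X$. The sequence
$$
0\to\oh_{\hat X}\to\cI_\Delta(\hat\be)\to\nu_*\mathcal N(-\textstyle\sum z_j)\to0
$$
gives $H^0(\mathcal N(-\sum z_j))=0$. So the fiber of the evaluation map over the
$\Up$ points is a finite reduced set of maps without automorphisms. Its virtual
class is its fundamental class, and $GW_{g,\be}$ is its cardinality.
\epf

\noindent{\em Proof of Theorem \ref{gw}(b).}
Let $X_2^\de$ be the closure, in the Hilbert scheme $X^{[3\de]}$, of the set of
unions of $\de$ distinct $2$-fold points. Let $\be^{[3\de]}$ be the tautological
bundle. Tzeng ([T]) proved the conjecture of [G] that, for every surface and every
line bundle,
$$
\int_{X_2^\de}c_{2\de}(\be^{[3\de]})=T_\de(\be^2,K_X\cdot\be,K_X^2,c_2(X)).
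$$
The integral is the top Chern number of $\oh(1)\boxtimes\be^{[3\de]}$ on
$\proj U\times X_2^\de$. This bundle has a section whose zeros are the pairs
$(C,Y)$ with $Y\subset C$, where $C$ is now viewed as a member of $|\be|$.

If $\mu_i>m_i$ at one of the original points, then $\de(C)\ge m_i\ge\de$, which
contradicts Lemma \ref{members}. So every member of $\proj U$ is an integral curve
on $X$ of cogenus at most $\de$.

Let $(C,Y)$ be a zero. Write $Y$ as a limit of unions of $2$-fold points, of which
$k_x$ tend to $x$. By flatness, a local equation of $C$ at $x$ deforms to one
vanishing on these $k_x$ double points. Semicontinuity of the $\de$-invariant gives
$\de_x(C)\ge k_x$. Since $\sum k_x=\de$, equality holds everywhere. So $C$ is one
of the curves counted in (a), and $Y$ consists of the $2$-fold points at its nodes.

At such a zero, a tangent vector gives an element of $U$ vanishing at the nodes.
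This is a multiple of $f$, as $h^0(\cI_\Delta(\hat\be))=1$. The nodes then do not
move either, since their Hessians are non-degenerate. So every zero is simple, and
the Chern number is the number of curves in (a).
\epf

\subsection{The remaining cases}

We have not settled the enumerative meaning of all the invariants of $X$. That
requires knowing whether every integral curve $C$ of geometric genus $g$ on a very
general blow-up of the plane satisfies
$$
K_X\cdot C\le g-1 .
$$
Theorem \ref{main} proves this for the curves in $|\be|$, of every genus, whenever
(\ref{range}) holds with $\de=\max(0,\chi(\oh_X(\be))-1)$. In full generality the
inequality would imply that the only negative curves are $(-1)$-curves. To our
knowledge this part of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture is
still open, even after the proof of Nagata's conjecture ([O]).

The two restrictions on $\de$ have different causes. The bound in (\ref{range}) is
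what puts the extra singularities on a curve of degree less than $a$. The bound
$\de\le d/2$ keeps reducible and non-reduced curves out of $\proj U$. Going well
beyond it would require the inequality above for the curves of low degree that can
then split off.

\end{document}
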